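# Common Isogeny Factors of the Fibres of Abelian Schemes over Finite Fields

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** An abelian variety $B$ over $\overline{\mathbb F}_p$ can be an isogeny factor of all closed fibres of an abelian scheme without being a factor of its geometric generic fibre. We prove that this happens for some abelian scheme if and only if $B$ is not ordinary. We also determine the sets of slopes for which it happens, the optimal ratio of the dimensions and, for supersingular $B$, all possible dimensions.

## 1. Introduction

Let $p$ be a prime, let $\mathbb F:=\overline{\mathbb F}_p$, and let $\ell\ne p$ be a second prime. For abelian varieties $B$ and $C$ over an algebraically closed field, we write $B\mid C$ if $B$ is isogenous to an abelian subvariety of $C$. By a *family* we mean an abelian scheme $A$ over a smooth, geometrically connected variety $S$ over a finite field $\mathbb F_q\subset\mathbb F$. Let $K$ be the function field of $S$. The dimension and the slopes of the family are those of $A_K$.

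**1.1. Common factors.** An abelian variety $B$ over $\mathbb F$ is a *common factor* of $A$ if $B\mid A_s$ for all $s\in S(\mathbb F)$. The *local-global principle* for $(A,B)$ is the assertion that, if $B$ is a common factor of $A$, then $B_{\bar K}\mid A_{\bar K}$.

We call $A$ *traceless* if $A_{\bar K}$ has no non-zero isogeny factor defined over $\mathbb F$. We call $A$ *minuscule* if $\langle\chi,\alpha^\vee\rangle\in\{-1,0,1\}$ for all roots $\alpha$ of its connected $\ell$-adic monodromy group and all weights $\chi$ of its Tate module.

**1.1.1. Base change.** We denote by $\mathfrak O$ the operation of replacing $K$ by a finite extension, $\mathbb F_q$ by the new field of constants, and $S$ by a smooth model that maps to $S$. It preserves slopes and tracelessness, and common factors remain common factors.

**1.2. Main Problem.** *Determine for which $B$, for which slopes, and in which dimensions the local-global principle can fail.*

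**1.2.1. Review.** The question whether the principle always holds goes back to Rössler and Szamuely [RS]. Its analogue over infinite, finitely generated fields is true. Over finite fields, Cadoret and Tamagawa [CT] showed that it is controlled by the zero weight space of the monodromy representation, which gives rise to what they call the *ghost* of $A$. They deduced that it fails for certain families constructed by Katz and by Bültel [Bü]. In the other direction, Zarhin and Pink proved that ordinary families are minuscule ([Za1], [Pi]), and so these have no ghost.

To our knowledge, no classification was known. The following three theorems hold for every $p$.

**1.2.2. Theorem.** *Let $B$ be an abelian variety over $\mathbb F$. The local-global principle holds for $(A,B)$ for all families $A$ if and only if $B$ is ordinary. If $B$ is not ordinary, it fails for a family over a projective curve.*

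**1.2.3. Theorem.** **(a)** *If $B$ is a common factor of a traceless family $A$, then $B$ has no non-zero ordinary isogeny factor and $\dim A\ge3\dim B$.*

**(b)** *Conversely, assume that $B$ has no non-zero ordinary isogeny factor. Then for some $m\ge1$, $B^m$ is a common factor of a traceless family of dimension $3\dim B^m$ over a projective curve.*

**(c)** *A supersingular abelian variety of dimension $m\ge1$ is a common factor of some traceless family of dimension $g$ if and only if $g\ge\max(3m,5)$.*

**1.2.4. Theorem.** *Let $\Lambda\subset\mathbb Q\cap[0,1]$ be stable under $\lambda\mapsto1-\lambda$. The following are equivalent:*

**(i)** *$\Lambda$ contains no non-constant arithmetic progression of length three;*

**(ii)** *each family with slopes in $\Lambda$ is minuscule;*

**(iii)** *the local-global principle holds for $(A,B)$ for each family $A$ with slopes in $\Lambda$ and each $B$.*

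For a given $B$ that is not supersingular, we do not determine the least $m$ in Theorem 1.2.3 (b).

**1.3. On the method.** The obstructions follow by elementary arguments from the weight space criterion of [CT], whose needed half we reprove. The main new content is the existence of the families. It rests on Basic Theorem 4.2, which realizes twisted tensor products of Tate modules by abelian varieties; this is a case of a question of Drinfeld [Dr, Question 1.4]. Three earlier ideas enter its proof.

**T1.** A filtration defined by a cocharacter of a torus of endomorphisms is admissible if the Galois average of the cocharacter is the Newton cocharacter. It then yields a lift up to isogeny. See Rapoport–Zink [RZ, Prop. 1.21] and Vasiu [Va, Thm. 4.1]. We use this over the perfection of a function field.

**T2.** Twists by Hodge structures of CM type can lower the level of a Hodge structure, as in van Geemen's half twists [vG].

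**T3.** Tensor products of abelian varieties whose Hodge filtrations are non-trivial at disjoint sets of embeddings were used by Bültel [Bü], on unitary Shimura varieties. We work instead with individual lifts, and this allows us to prescribe the twisting Weil number.

**1.3.1. On contents.** Section 2 fixes notations. Section 3 derives the obstructions. Section 4 proves the Basic Theorem, and Section 5 uses it to construct families. The three theorems are proved in Section 6.

## 2. Preliminaries

Subsection 2.1 lists standard facts. Subsections 2.2 and 2.3 deal with actions of CM fields.

**2.1. Notations and standard facts.** We fix embeddings of $\bar{\mathbb Q}$ into $\mathbb C$, $\bar{\mathbb Q}_\ell$ and $\bar{\mathbb Q}_p$. Let $\Gamma_K$ be the absolute Galois group of $K$, and let $\Gamma_K^{\rm geo}:=\Gamma_{K\mathbb F}$. Let $V_\ell A$ be the rational Tate module, and let $V(A):=V_\ell A\otimes\bar{\mathbb Q}_\ell$. Étale $p$-divisible groups have slope $0$. For a closed point $s\in S$, let $q_s$ be the order of its residue field.

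**(a)** Over a finitely generated field of characteristic $p$, $V_\ell A$ is semisimple and $\mathrm{Hom}(A,A')\otimes\mathbb Q_\ell=\mathrm{Hom}_{\Gamma_K}(V_\ell A,V_\ell A')$ (Tate, Zarhin, Mori; see [Za2]).

**(b)** Over $\mathbb F_q$, $B$ is an isogeny factor of $C$ if and only if its Frobenius polynomial divides that of $C$ [Ta1]. For each valuation $v$ of $\bar{\mathbb Q}$ above $p$, the slopes of $C$ are the numbers $v(\beta)/v(q)$, where $\beta$ runs through the Frobenius eigenvalues.

**(c)** After $\mathfrak O$, a family $A$ is isogenous to $C_S\times A'$, with $C$ defined over $\mathbb F_q$ and $A'$ traceless. By the Lang–Néron theorem, $V_\ell C$ consists of the vectors of $V_\ell A$ fixed by some open subgroup of $\Gamma_K^{\rm geo}$. We call $C$ the *constant part* of $A$.

**(d)** The slopes of a $p$-divisible group over $S$ are constant on a dense open subset (Grothendieck).

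**(e)** An algebraic number which is a unit at all finite places and has absolute value $1$ at all infinite places is a root of unity (Kronecker).

**2.2. $E$-varieties.** Let $E$ be a CM field and let $E_\ell:=E\otimes\mathbb Q_\ell$. The set $\Sigma:=\mathrm{Hom}(E,\bar{\mathbb Q})$ is a disjoint union of sets $\Sigma_w$ indexed by the places $w\mid p$ of $E$. Here $\Sigma_w$ has $n_w:=[E_w:\mathbb Q_p]$ elements.

We call $E$ *$p$-split* if $\bar w\ne w$ for all $w\mid p$. Let $E^{(n)}$ be the composite of an imaginary quadratic field in which $p$ splits with a totally real field of degree $n$ in which $p$ is inert. It has exactly two places above $p$. They are conjugate and have degree $n$. The composite $EE^{(n)}$ is a $p$-split CM field whose local degrees above $p$ are divisible by $n$.

An *$E$-variety* is an abelian variety $A$ with a homomorphism $E\to\mathrm{End}^0(A)$, such that some polarization induces complex conjugation on $E$. Then $V_\ell A$ is a free $E_\ell$-module, whose rank $r$ we call the *rank* of $A$. We write $V(A)=\bigoplus_{\sigma\in\Sigma}V(A)_\sigma$.

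In characteristic $p$, the *$w$-slopes* of $A$ are the $r$ numbers obtained from the slopes of $A[w^\infty]$ by dividing all multiplicities by $n_w$. Over $\mathbb F_q$, they are the normalized $p$-adic valuations of the Frobenius eigenvalues on $V(A)_\sigma$, for any $\sigma\in\Sigma_w$.

**2.3. Constant twists.** Let $\pi\in E^\times$ be a unit outside $p$. Let $E_\ell(\pi)$ be the module $E_\ell$ on which $\Gamma_K$ acts through $\Gamma_{\mathbb F_q}$, with the arithmetic Frobenius acting as $\pi$. Let $\mathrm{sl}_w(\pi):=w(\pi)/w(q)$. Whenever $q$ is replaced by a power, $\pi$ is replaced by the same power.

Let $\Phi\subset\Sigma$ be a CM type. There is an $E$-variety $C_\Phi$ of rank one and type $\Phi$ over a number field, with good reduction. The Frobenius of its reduction is an element $\pi_\Phi\in E$. The Shimura–Taniyama formula [Ta3, Lemme 5] reads
$$\mathrm{sl}_w(\pi_\Phi)=|\Phi\cap\Sigma_w|/n_w.\tag{1}$$

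## 3. The obstructions

In this section $A$ is a family and $B$ is an abelian variety over $\mathbb F$, possibly zero. After $\mathfrak O$, we can assume that $B$ is defined over $\mathbb F_q$ and that the Zariski closure $G$ of the image of $\Gamma_K$ in $\mathrm{GL}(V(A)\oplus V(B))$ is connected. It is reductive by 2.1 (a). Let $T$ be a maximal torus of $G$ and let $Z$ be the connected centre.

We have $V(B)=\bigoplus_\pi\chi_\pi^{\oplus r_\pi}$, where $\pi$ runs through the distinct Frobenius eigenvalues of $B$. The $\chi_\pi$ are distinct characters of $G$, and so their restrictions to $Z$ are distinct.

**3.1. General points.** The Frobenius element of a closed point $s$ is semisimple. It is therefore conjugate to some $t_s\in T$. We call $s$ *general* if $A_s$ has the slopes of $A_K$ and if $\chi(t_s)/\chi'(t_s)$ is not a root of unity for any two distinct weights $\chi,\chi'$ of $V(A)\oplus V(B)$.

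General points exist. Indeed, these quotients are algebraic numbers of bounded degree. Thus those which are roots of unity have order dividing a fixed integer $M$. The elements $g\in G$ for which $g^M$ has as many distinct eigenvalues as there are distinct weights form a non-empty open subset of $G$. By the Chebotarev theorem, this subset contains a Frobenius element of a point of the open set of 2.1 (d).

**3.2. Proposition.** *Assume that $A$ is traceless and that $B\neq0$ is a common factor of $A$. Then $\dim A\ge3\dim B$, $A$ is not minuscule, and $B$ has no non-zero ordinary isogeny factor.*

*Proof:* Let $s$ be general. As $B\mid A_s$, for some $j\ge1$ the number $\chi_\pi(t_s)^j$ is an eigenvalue of $t_s^j$ on $V(A)$ of multiplicity at least $r_\pi$. As $s$ is general, the weight $\chi_\pi$ itself has multiplicity at least $r_\pi$ in $V(A)$ (cf. [CT]).

Let $U_\pi:=(V(A)\otimes\chi_\pi^{-1})^Z$. This is a representation of the semisimple group $G/Z$, and $\dim U_\pi^T\ge r_\pi$. It has no non-zero invariants, by 2.1 (c).

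A vector of weight zero killed by all positive root vectors is invariant. Thus $U_\pi^T$ injects into the sum of the weight spaces of $U_\pi$ indexed by the positive roots. The same holds for the negative roots. Hence $\dim U_\pi\ge3r_\pi$. The subspaces $U_\pi\otimes\chi_\pi$ of $V(A)$ are independent, and summing over $\pi$ gives $\dim A\ge3\dim B$.

The argument also shows that some root $\alpha$ is a weight of $U_\pi$. As $\langle\chi_\pi+\alpha,\alpha^\vee\rangle=2$, $A$ is not minuscule.

Suppose that $\pi$ belongs to an ordinary factor of $B$. Let $v$ be a valuation above $p$ with $v(q_s)=1$. Then $v(\chi_\pi(t_s))\in\{0,1\}$, while $v(\chi_\pi(t_s)u(t_s))\in[0,1]$ for each weight $u$ of $U_\pi$. So the numbers $v(u(t_s))$ are either all non-negative or all non-positive. Their sum with multiplicities is zero, because $\det U_\pi$ is trivial. Therefore they all vanish. By 2.1 (e), $\alpha(t_s)$ is a root of unity. This contradicts the choice of $s$. $\square$

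**3.3. Lemma.** *If $A$ is not minuscule, then three of its slopes form a non-constant arithmetic progression.*

*Proof:* There are a weight $\chi$ and a root $\alpha$ with $\langle\chi,\alpha^\vee\rangle\ge2$. Then $\chi$, $\chi-\alpha$ and $\chi-2\alpha$ are weights of $V(A)$. Let $s$ be general. By 2.1 (e), $v(\alpha(t_s))\ne0$ for some $v$ above $p$. We now apply 2.1 (b) to $A_s$ and $v$. $\square$

**3.4. Lemma.** *A traceless family with a non-zero common factor has dimension at least $5$.*

*Proof:* Suppose that $\dim A\le4$. By Proposition 3.2, the common factor $B$ is a supersingular elliptic curve. We can assume that its Frobenius is $\pi=\sqrt q\in\mathbb Z$. Then $\chi_\pi^2$ is the cyclotomic character, and a polarization makes $U_\pi$ a symplectic representation of dimension at most $8$.

Let $U$ be an irreducible constituent of $U_\pi$ which has the weight zero. Its highest weight lies in the root lattice. So if $U$ is self-dual, it is orthogonal. In all cases $U_\pi$ contains $U\oplus U^\vee$, and thus $\dim U\le4$.

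The irreducible representations of dimension $2$, $3$ or $4$ are the standard ones of $\mathrm{SL}_2$, $\mathrm{SL}_3$, $\mathrm{SO}_3$, $\mathrm{SL}_4$, $\mathrm{Sp}_4$, $\mathrm{SO}_4$, and the symmetric cube for $\mathrm{SL}_2$. Only that of $\mathrm{SO}_3$ has the weight zero. Hence $U\otimes\chi_\pi$ has dimension $3$ and occurs exactly twice in $V(A)$.

Let $A_1$ be the isotypic component of $A_K$ in which it occurs. Let $D:=\mathrm{End}^0(A_1)$, with centre $F$. By 2.1 (a), $D$ has degree $2$ over $F$. As $V_\ell A_1$ is free over $F\otimes\mathbb Q_\ell$, we get $2\dim A_1=6[F:\mathbb Q]$. So $F=\mathbb Q$ and $\dim A_1=3$.

At a general point $s$, the Frobenius eigenvalues of $A_1$ are $\sqrt{q_s}$ and $\sqrt{q_s}\,u^{\pm1}$, each occurring twice, and $u$ is not a root of unity. Thus $A_{1,s}$ is isogenous to $B\times C$, where $C$ is a surface with slopes $a,a,1-a,1-a$ and $a\ne\frac12$. Such a surface is ordinary.

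The algebra $D$ acts on both $B$ and $C$. The first action shows that $D\otimes\mathbb Q_p$ is a division algebra of dimension $4$. The second makes the two-dimensional $p$-adic Tate module of $C(\mathbb F)$, tensored with $\mathbb Q_p$, a module over it. This is impossible. $\square$

## 4. Lifts and tensor products

In this section $E$ is a $p$-split CM field. A *threshold function* is a map $\theta:\Sigma\to(0,1)$ such that $\theta(\bar\sigma)=1-\theta(\sigma)$ and such that each $\Sigma_w$ maps bijectively onto
$$\{(j-\tfrac12)/n_w\ :\ 1\le j\le n_w\}.$$
As $w\ne\bar w$, this bijection can be chosen freely for one place in each conjugate pair. For $\lambda\in[0,1]\cap\frac1{n_w}\mathbb Z$ we have
$$|\{\sigma\in\Sigma_w:\theta(\sigma)<\lambda\}|=\lambda n_w.\tag{2}$$

**4.1. Proposition.** *Let $A$ be an $E$-variety over a perfect field $\kappa$ of characteristic $p$. Assume that its $w$-slopes lie in $\frac1{n_w}\mathbb Z$ for all $w$. Let $\theta$ be a threshold function. Then there are a finite extension $L$ of $W(\kappa)[\frac1p]$ and an $E$-variety $\mathcal A$ over $L$ such that:*

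**(a)** *$\mathcal A$ has good reduction, and its reduction is $E$-linearly isogenous to the base change of $A$;*

**(b)** *each $\sigma\in\Sigma_w$ occurs in $\mathrm{Lie}(\mathcal A)$ as many times as $A$ has $w$-slopes greater than $\theta(\sigma)$.*

*Proof:* Let $L$ be generated over $W(\kappa)[\frac1p]$ by all conjugates of $E$. We replace $\kappa$ by the residue field of $L$. The rational contravariant Dieudonné module of $A$ decomposes by places and slopes:
$$D=\bigoplus_{w,\lambda}D_{w,\lambda}.$$
An isocrystal with an action of $E_w$ is free over $E_w\otimes_{\mathbb Q_p}W(\kappa)[\frac1p]$, because Frobenius permutes the factors of this ring transitively. We write $D_{w,\lambda}\otimes L=\bigoplus_{\sigma\in\Sigma_w}D_{\sigma,\lambda}$ and define
$$\mathrm{Fil}^1:=\bigoplus_{\theta(\sigma)<\lambda}D_{\sigma,\lambda}.$$

Let $t_H$ and $t_N$ be the Hodge and Newton numbers. By freeness and (2), each $E_w$-stable subisocrystal $D'$ of $D_{w,\lambda}$ satisfies
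$$t_H(D')=\lambda\dim D'=t_N(D').$$
The first step of the Harder–Narasimhan filtration of $D_{w,\lambda}$ for $t_H-t_N$ is stable under all automorphisms, and hence under $E_w$. It follows that $D_{w,\lambda}$ is weakly admissible. So $(D,\mathrm{Fil}^1)$ is weakly admissible.

A polarization that induces complex conjugation on $E$ pairs $D_{\sigma,\lambda}$ with $D_{\bar\sigma,1-\lambda}$. Exactly one of these two spaces lies in $\mathrm{Fil}^1$. Thus $\mathrm{Fil}^1$ is Lagrangian.

The filtered Dieudonné module gives an anti-equivalence between $p$-divisible groups over $O_L$ up to isogeny and weakly admissible filtered isocrystals with jumps in $\{0,1\}$. This follows from [CF, Thm. A], [Ki, Cor. 2.2.6] and [Ta2, Thm. 4]; for $p>2$ see also [Br]. We get a $p$-divisible group $\mathcal G$ over $O_L$ to which the $E$-action and the polarization lift up to isogeny.

After replacing $A$ by an isogenous variety, we have $A[p^\infty]=\mathcal G_\kappa$. Serre–Tate theory gives a formal abelian scheme to which an order of $E$ and a multiple of the polarization lift. It is algebraic by Grothendieck's existence theorem. Its generic fibre $\mathcal A$ satisfies (a). It satisfies (b) because $\mathrm{Lie}(\mathcal A)$ is dual to $\mathrm{Fil}^1$. $\square$

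**4.2. Basic Theorem.** *Let $K$ be finitely generated over $\mathbb F_q$. Let $A_1,\dots,A_h$ be $E$-varieties over $K$, of ranks $r_i$. Let $1\le e_i\le r_i$ be integers, with sum $e$. Let $\pi\in E^\times$ be a unit outside $p$ with $\pi\bar\pi=q^{1-e}$. Taking all products over $E_\ell$, let*
$$W:=E_\ell(\pi)\otimes\bigotimes_{i=1}^h\wedge^{e_i}V_\ell A_i.$$
*By a $w$-slope of $W$ we mean a sum of $\mathrm{sl}_w(\pi)$ and, for each $i$, of $e_i$ of the $w$-slopes of $A_i$. Assume that for each $w\mid p$ the following two conditions hold:*

**(i)** *all $w$-slopes of $W$ lie in $[0,1]$;*

**(ii)** *if $e_i>1$, then the $w$-slopes of $A_i$ that remain after removing one smallest and one largest are all equal.*

*Then there are a finite extension $K'$ of $K$, an abelian variety $A$ over $K'$, and $N\ge1$ such that $V_\ell A\cong W^{\oplus N}$ as $\mathbb Q_\ell$-representations of $\Gamma_{K'}$.*

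The proof occupies Subsubsections 4.2.1 to 4.2.3.

**4.2.1. Choice of the lifts.** Let $E':=EE^{(n)}$. Replacing $E$ by $E'$ and $A_i$ by $A_i\otimes_EE'$ preserves (i) and (ii), and it replaces $W$ by a multiple. So we can assume that $\mathrm{sl}_w(\pi)$ and all $w$-slopes of the $A_i$ lie in $\frac1{n_w}\mathbb Z$.

Let $\theta_1,\dots,\theta_h$ be threshold functions, and let $\sigma\in\Sigma_w$. Let $t_i(\sigma)$ be the number of $w$-slopes of $A_i$ greater than $\theta_i(\sigma)$. Let $a_i(\sigma)$ count such slopes among the $e_i$ smallest, and let $b_i(\sigma)$ count them among the $e_i$ largest. Thus
$$a_i=\max(0,\,e_i-r_i+t_i),\qquad b_i=\min(e_i,t_i).$$
By (ii), either $e_i=1$ or $t_i(\sigma)\in\{0,1,r_i-1,r_i\}$. Hence $b_i(\sigma)-a_i(\sigma)\in\{0,1\}$. We call $\sigma$ *$i$-active* if this difference is $1$.

Let $m_w$ and $M_w$ be the least and the greatest $w$-slope of $W$. From (2) we get
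$$m_w=\mathrm{sl}_w(\pi)+\frac1{n_w}\sum_{\sigma\in\Sigma_w}\sum_ia_i(\sigma),\qquad M_w-m_w=\frac1{n_w}\sum_i|\{i\text{-active }\sigma\in\Sigma_w\}|.\tag{3}$$

We select one place $w$ in each conjugate pair. By (i), $M_w-m_w\le1$. So we can choose the $\theta_i$ on $\Sigma_w$ in such a way that no $\sigma$ is active for two indices.

The number of $\sigma\in\Sigma_w$ that are active for no index is then $n_w(1-M_w+m_w)$. By (i), this is at least the non-negative integer $n_wm_w$. Let $\Psi_w$ be a set of $n_wm_w$ such embeddings. For $\sigma\in\Sigma_w$ we define
$$c(\sigma):=\sum_ia_i(\sigma)-\mathbf 1_{\Psi_w}(\sigma),\qquad c(\bar\sigma):=e-1-c(\sigma).$$
For the selected places, the construction and (3) give
$$c\le\sum_ia_i\le\sum_ib_i\le c+1\ \text{ on }\Sigma_w,\qquad\frac1{n_w}\sum_{\sigma\in\Sigma_w}c(\sigma)=-\mathrm{sl}_w(\pi).\tag{4}$$
We have $a_i(\bar\sigma)=e_i-b_i(\sigma)$ and $\mathrm{sl}_{\bar w}(\pi)=1-e-\mathrm{sl}_w(\pi)$. Therefore (4) holds for all $w\mid p$.

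We apply Proposition 4.1 to each $(A_i,\theta_i)$ over the perfection of $K$. This gives lifts $\mathcal A_i$ over a common field $L$.

**4.2.2. The Hodge structure.** As $c(\sigma)+c(\bar\sigma)$ is constant, we can write $c=\sum_jd_j\mathbf 1_{\Phi_j}$ with CM types $\Phi_j$ and integers $d_j$. We have $\sum_jd_j=e-1$.

After enlarging $L$, the $C_{\Phi_j}$ are defined over $L$ and have good reduction. Let $L_0\subset L$ be a finitely generated field that contains all conjugates of $E$ and over which the $E$-varieties $\mathcal A_i$ and $C_{\Phi_j}$ are defined. We embed $L_0$ into $\mathbb C$, extending the given embedding of $L_0\cap\bar{\mathbb Q}$. Taking all products over $E$, let
$$H:=\bigotimes_i\wedge^{e_i}H_1(\mathcal A_i(\mathbb C),\mathbb Q)\otimes\bigotimes_jH_1(C_{\Phi_j}(\mathbb C),\mathbb Q)^{\otimes(-d_j)}.$$

This is a Hodge structure of weight $-1$. It is polarizable, being a direct summand of a tensor product over $\mathbb Q$ of polarizable Hodge structures. By Proposition 4.1 (b), the Hodge types in its $\sigma$-component are of the form $(-x,x-1)$ with
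$$\sum_ia_i(\sigma)-c(\sigma)\le x\le\sum_ib_i(\sigma)-c(\sigma).$$
By (4), $x\in\{0,1\}$. By Riemann's theorem, $H\cong H_1(\mathcal A(\mathbb C),\mathbb Q)$ for a complex abelian variety $\mathcal A$.

**4.2.3. Descent and reduction.** The group $\Gamma_{L_0}$ acts on $H\otimes\mathbb Q_\ell$ through the Tate modules of the $\mathcal A_i$ and $C_{\Phi_j}$. The variety $\mathcal A$ is defined over a finitely generated extension $L_1\subset\mathbb C$ of $L_0$.

By [De2, Prop. 2.9 and Thm. 2.11], an open subgroup of $\Gamma_{L_1}$ acts on the Tate module of $\mathcal A\times\prod_i\mathcal A_i\times\prod_jC_{\Phi_j}$ through its Mumford–Tate group. So after a finite extension of $L_1$, the isomorphism $V_\ell\mathcal A\cong H\otimes\mathbb Q_\ell$ is Galois equivariant.

We spread $\mathcal A$ out over a smooth $L_0$-variety with function field $L_1$ and specialize at a closed point. After enlarging $L$, this gives an abelian variety over $L$ whose Tate module is $H\otimes\mathbb Q_\ell$. That module is unramified, and so the variety has good reduction by the Néron–Ogg–Shafarevich criterion.

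The reduction $A$ is defined over a finite extension $K'$ of $K$. Passing to the perfection does not change Galois groups. Thus, after enlarging $K'$ and $q$,
$$V_\ell A\cong E_\ell(\pi')\otimes\bigotimes_i\wedge^{e_i}V_\ell A_i,\qquad\pi':=\prod_j\pi_{\Phi_j}^{-d_j}.$$
By (1) and (4), $\mathrm{sl}_w(\pi')=\mathrm{sl}_w(\pi)$ for all $w$. Also $\pi'\bar\pi'=q^{1-e}$. By 2.1 (e), $\pi'/\pi$ is a root of unity, and it becomes $1$ after a further extension of $\mathbb F_q$. This proves Basic Theorem 4.2. $\square$

## 5. Construction of families

We first construct $E$-varieties of rank two whose slopes differ at only one conjugate pair of places. We then twist their adjoint representations by Weil numbers. In this section $E$ is $p$-split, $w_0\mid p$ is a place of $E$, and $\varepsilon\in(0,1)\cap\frac1{n_{w_0}}\mathbb Z$.

**5.1. Proposition.** *There is an $E$-variety $A_0$ of rank two over the function field $K$ of a curve over a finite field such that:*

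**(a)** *its $w_0$-slopes are $0,\varepsilon$, its $\bar w_0$-slopes are $1-\varepsilon,1$, and its two $w$-slopes are equal for all other $w\mid p$;*

**(b)** *for each $\sigma\in\Sigma$, the Zariski closure of the image of $\Gamma_K^{\rm geo}$ in $\mathrm{GL}(V(A_0)_\sigma)$ has identity component $\mathrm{SL}_2$;*

**(c)** *it has good reduction at all places of $K$.*

*Proof:* Let $\Phi_0$ be a CM type disjoint from $\Sigma_{w_0}$. Let $\Phi_1$ be obtained from $\Phi_0$ by conjugating $\varepsilon n_{w_0}$ elements of $\Sigma_{\bar w_0}$. Let $C$ be the product of the reductions of $C_{\Phi_0}$ and $C_{\Phi_1}$ over $\mathbb F$. By (1), it has the slopes listed in (a).

Let $O$ be the ring of integers of $E_{w_0}$. After an isogeny we have
$$C[p^\infty]=X\times X^\vee\times Y,\qquad X=X^0\times E_{w_0}/O.$$
Here $X$ is the $w_0$-part, $X^0$ is connected and has an $O$-action, and the polarization identifies the $\bar w_0$-part with $X^\vee$.

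*The deformation.* Let $R:=\mathbb F[[t]]$, and let $x\ne0$ be a point of the formal group $X^0$ with values in the maximal ideal of $R$. The fppf sheaves
$$\mathcal X[p^n]:=\{(a,y)\in O\times X^0:p^ny=ax\}\,/\,\{(p^nb,bx):b\in O\}$$
define an $O$-linear extension $\mathcal X$ of $E_{w_0}/O$ by $X^0$ over $R$, which deforms $X$. The $E$-action and the polarization extend, up to isogeny, to $\mathcal X\times\mathcal X^\vee\times Y_R$. By Serre–Tate theory and algebraization, this is the $p$-divisible group of an abelian scheme $\mathcal C$ over $R$. The generic fibre of $\mathcal C$ is an $E$-variety that satisfies (a).

We claim that this generic fibre is not geometrically isogenous to a variety defined over $\mathbb F$. Such an isogeny would extend over a finite extension $R'=\mathbb F[[t']]$ of $R$. The connected-étale sequence splits over $\mathbb F$. So we would get a homomorphism $\mathbb Q_p/\mathbb Z_p\to\mathcal X_{R'}$ whose image in $\mathrm{Hom}(\mathbb Q_p/\mathbb Z_p,E_{w_0}/O)=O$ is some $a\ne0$. Then
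$$ax\in\bigcap_np^nX^0(R')=0.$$
But $X^0(R')$ is torsion free, because $X^0[p]$ is infinitesimal and $R'$ is reduced. Hence $x=0$, which is a contradiction.

*Passage to a curve.* The $E$-variety is defined over a finitely generated field. We spread it out to a family over a variety $S_0$ on which all $w$-slopes are constant. The closed fibres of this family are not all geometrically isogenous. Otherwise its traceless part, which is non-zero by the claim, would have a common factor of full dimension, contrary to Proposition 3.2.

We choose an irreducible curve in $S_{0,\mathbb F}$ through two points with non-isogenous fibres. It is defined over a finite field. Let $A_0$ be the fibre at its generic point. Then (a) holds, and $A_0$ is not geometrically isogenous to its constant part.

*Proof of (b).* The identity component in (b) is semisimple, by [De1, 1.3.9 and 3.4.1 (iii)]. So it is either $\mathrm{SL}_2$ or trivial. The constant part of $A_0$ is $E$-stable, and its Tate module is therefore free over $E_\ell$. If the identity component were trivial for one $\sigma$, this module would have rank two by 2.1 (c). We have excluded this.

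*Proof of (c).* After enlarging $K$, $A_0$ is semistable at all places. The field $E$ acts on the rational character group of the toric part of each reduction. As $\dim A_0=[E:\mathbb Q]$, each reduction is either good or a torus. In the second case $A_0$ would be ordinary, whereas it has the slope $\varepsilon$. $\square$

**5.2. Theorem.** *Let $\pi\in E$ be an algebraic integer with $\pi\bar\pi=q$ and $\varepsilon\le\mathrm{sl}_{w_0}(\pi)\le1-\varepsilon$. Let $\mathrm{ad}$ be the module of $E_\ell$-linear endomorphisms of $V_\ell A_0$ of trace zero. After a finite extension of $K$, there are $N\ge1$, an abelian variety $C$ over $\mathbb F_q$, and a traceless family $A$ over the smooth projective model of $K$ such that*
$$V_\ell C\cong E_\ell(\pi)^{\oplus N},\qquad V_\ell A\cong(E_\ell(\pi)\otimes\mathrm{ad})^{\oplus N}.$$
*Moreover, $C$ is a common factor of $A$ and $\dim A=3\dim C$.*

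*Proof:* Let $\bar A_0$ be $A_0$ with the conjugate action of $E$. The polarization identifies $V_\ell\bar A_0$ with the $E_\ell$-dual of $V_\ell A_0$, twisted by $E_\ell(q)$. Hence
$$W:=E_\ell(\pi/q)\otimes V_\ell A_0\otimes V_\ell\bar A_0\cong E_\ell(\pi)\oplus(E_\ell(\pi)\otimes\mathrm{ad}).$$

For $w\in\{w_0,\bar w_0\}$, the $w$-slopes of $W$ are $\mathrm{sl}_w(\pi)$ and $\mathrm{sl}_w(\pi)\pm\varepsilon$. For the other places they all equal $\mathrm{sl}_w(\pi)$. Thus they lie in $[0,1]$. Basic Theorem 4.2, with $e_1=e_2=1$, gives an abelian variety with Tate module $W^{\oplus N}$.

By Proposition 5.1 (b), no open subgroup of $\Gamma_K^{\rm geo}$ fixes a non-zero vector of $\mathrm{ad}$. So by 2.1 (c), the constant part $C$ and the traceless part $A$ have the stated Tate modules. By Proposition 5.1 (c) and the Néron–Ogg–Shafarevich criterion, $A$ extends over the projective model.

Each element of $\mathrm{GL}_2$ has the eigenvalue $1$ on $\mathfrak{sl}_2$. Therefore, at every closed point $s$, the Frobenius polynomial of $C$ over the residue field of $s$ divides that of $A_s$. By 2.1 (b), $C\mid A_s$. $\square$

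The next lemma removes the multiplicity $N$ in the supersingular case.

**5.3. Lemma.** *Let $A$ be an abelian variety over $K$ with $V(A)\cong U^{\oplus2N}$. Assume that each irreducible constituent $U'$ of $U$ is isomorphic to $U'^\vee(1)$. Then there is an abelian variety $A'$ over $K$ with $V(A')\cong U^{\oplus2}$.*

*Proof:* Let $A_1$ be a simple factor of $A$. Let $F$ be the centre of $D:=\mathrm{End}^0(A_1)$, and let $d$ be the degree of $D$ over $F$. By 2.1 (a),
$$V(A_1)=\bigoplus_{\tau:F\to\bar{\mathbb Q}_\ell}U_\tau^{\oplus d}.$$
The $U_\tau$ are irreducible, are pairwise non-isomorphic, and occur in no simple factor that is not isogenous to $A_1$. In particular, they all have the same multiplicity $m(A_1)$ in $U$.

If $\dagger$ is a Rosati involution, then $U_\tau^\vee(1)\cong U_{\tau\circ\dagger}$. So $\dagger$ is trivial on $F$. The class of $D$ in the Brauer group of the number field $F$ is therefore killed by $2$, and $d\le2$. We take $A':=\prod A_1^{2m(A_1)/d}$, the product being over the isogeny classes of simple factors. $\square$

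## 6. Proofs of the main theorems

**6.1. Proof of Theorem 1.2.3 (a) and (b).** Part (a) is contained in Proposition 3.2.

For (b), let $B$ first be simple and not ordinary. Let $\pi$ be the Frobenius of a model of $B$ over $\mathbb F_q$, and let $E$ be a $p$-split CM field containing $\pi$. As $B$ is not ordinary, there is a place $w_0$ with $0<\mathrm{sl}_{w_0}(\pi)<1$. After replacing $E$ by a suitable $EE^{(n)}$, the number $\varepsilon:=1/n_{w_0}$ satisfies the hypothesis of Theorem 5.2. The Frobenius eigenvalues of the resulting variety $C$ are conjugates of $\pi$. Hence $C$ is isogenous to a power of $B$, and (b) holds for $B$.

In general, we pull the families attached to the simple factors of $B$ back to a common finite cover of their base curves. A product of suitable powers of them has the required properties. $\square$

**6.2. Proof of Theorem 1.2.3 (c).** The inequality is necessary by Proposition 3.2 and Lemma 3.4.

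All supersingular varieties of dimension $m$ over $\mathbb F$ are isogenous. We can increase the dimension of a traceless family by multiplying it by non-isotrivial elliptic curves, over a product base. So it suffices to treat $g=3m$ for $m\ge2$, and $g=5$ for $m=1$. We take $q$ to be a square. Let $\chi$ be the character of $\Gamma_{\mathbb F_q}$ that sends Frobenius to $\sqrt q$.

**6.2.1. The case $m\ge2$.** We apply Theorem 5.2 with $E=E^{(m)}$, $\varepsilon=1/m$ and $\pi=\sqrt q$. The polarization of $A_0$ identifies the components $\mathrm{ad}_\sigma$ and $\mathrm{ad}_{\bar\sigma}$ of $\mathrm{ad}\otimes_{\mathbb Q_\ell}\bar{\mathbb Q}_\ell$. Hence
$$V(A)\cong U^{\oplus2N},\qquad U:=\bigoplus_{\sigma\in\Sigma_{w_0}}\chi\otimes\mathrm{ad}_\sigma.$$
Lemma 5.3 gives a traceless family of dimension $3m$ with Tate module $U^{\oplus2}$. At each closed point $s$, the eigenvalue $\sqrt{q_s}$ has multiplicity at least $2m$. By 2.1 (b), each closed fibre has a supersingular factor of dimension $m$.

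**6.2.2. The case $m=1$.** The geometric $\ell$-adic monodromy group of each component of the locus of curves of genus two and $p$-rank one is $\mathrm{Sp}_4(\mathbb Z_\ell)$, by [AP, Thm. 4.5]. So there is a family $J$ of abelian surfaces with slopes $0,\frac12,\frac12,1$ whose geometric monodromy is Zariski dense in $\mathrm{Sp}_4$.

We apply Basic Theorem 4.2 with $E=E^{(1)}$, $h=1$, $A_1=J\otimes E$, $e_1=2$ and $\pi=q^{-1/2}$. Condition (ii) holds. Condition (i) holds because the $w$-slopes of $W$ are $0$, $\frac12$ and $1$. We have
$$\chi^{-1}\otimes\wedge^2V(J)=\chi\oplus U,$$
where $U$ has dimension $5$ and is irreducible under each open subgroup of $\Gamma_K^{\rm geo}$.

We remove the constant part and apply Lemma 5.3. This gives a traceless family of dimension $5$ with Tate module $U^{\oplus2}$. At each closed point $s$, the eigenvalue $q_s$ occurs at least twice on $\wedge^2V(J)$. So $\sqrt{q_s}$ is an eigenvalue on $U$, and each closed fibre has a supersingular elliptic factor. (For other constructions of abelian varieties with quaternionic endomorphisms in characteristic $p$, see [OP].) $\square$

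**6.3. Proof of Theorem 1.2.2.** Suppose that the principle fails for $(A,B)$. After $\mathfrak O$, $A$ is isogenous to $C_S\times A'$ as in 2.1 (c), and $B\nmid C$. Some simple variety $B_1$ then has greater multiplicity in $B$ than in $C$. By Poincaré reducibility we get:

$(*)$ *a simple factor $B_1$ of $B$ is a common factor of the traceless part $A'$ of $A$.*

By Proposition 3.2, $B_1$ is not ordinary. Hence $B$ is not ordinary.

Conversely, let $B$ be isogenous to $B_1\times B_2$, with $B_1$ simple and not ordinary. By Theorem 1.2.3 (b), $B_1$ is a common factor of a traceless family $A'$ over a projective curve. Then $B$ is a common factor of $A'\times B_2$. It is not a factor of the geometric generic fibre, whose constant part is $B_2$. $\square$

**6.4. Proof of Theorem 1.2.4.** Lemma 3.3 shows that (i) implies (ii). If $A$ has slopes in $\Lambda$, so does its traceless part. Thus $(*)$ and Proposition 3.2 show that (ii) implies (iii).

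Suppose that (i) fails. Then $\Lambda$ contains $\lambda-\varepsilon$, $\lambda$ and $\lambda+\varepsilon$ for some $\varepsilon>0$. We choose $n$ with $n\lambda,n\varepsilon\in\mathbb Z$. Let $E:=E^{(n)}$, whose only places above $p$ are $w_0$ and $\bar w_0$. By (1), there is a CM type $\Phi$ with $\mathrm{sl}_{w_0}(\pi_\Phi)=\lambda$.

Theorem 5.2, with $\pi=\pi_\Phi$, gives a traceless family $A$ with a non-zero common factor. We compute its slopes at a closed point where $A$ has its generic slopes and $A_0$ has its generic $w$-slopes. By 2.1 (b) and Subsection 2.2, they are
$$\lambda,\qquad\lambda\pm\varepsilon,\qquad1-\lambda,\qquad1-\lambda\pm\varepsilon.$$
All of these lie in $\Lambda$. Therefore (iii) fails. $\square$

## References

[AP] J. Achter and R. Pries, *Monodromy of the $p$-rank strata of the moduli space of curves*, Int. Math. Res. Not. (2008), Art. ID rnn053.

[Br] C. Breuil, *Groupes $p$-divisibles, groupes finis et modules filtrés*, Ann. of Math. **152** (2000), 489–549.

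[Bü] O. Bültel, *Construction of abelian varieties with given monodromy*, Geom. Funct. Anal. **15** (2005), 634–696.

[CF] P. Colmez and J.-M. Fontaine, *Construction des représentations $p$-adiques semi-stables*, Invent. Math. **140** (2000), 1–43.

[CT] A. Cadoret and A. Tamagawa, *Ghosts and families of abelian varieties with a common isogeny factor*, J. Eur. Math. Soc., DOI 10.4171/JEMS/1597.

[De1] P. Deligne, *La conjecture de Weil. II*, Publ. Math. IHÉS **52** (1980), 137–252.

[De2] P. Deligne, *Hodge cycles on abelian varieties*, Lecture Notes in Math. **900**, 9–100, Springer, 1982.

[Dr] V. Drinfeld, *On a conjecture of Deligne*, Moscow Math. J. **12** (2012), 515–542.

[Ki] M. Kisin, *Crystalline representations and $F$-crystals*, Progr. Math. **253**, 459–496, Birkhäuser, 2006.

[OP] F. Oort and M. van der Put, *A construction of an abelian variety with a given endomorphism algebra*, Compositio Math. **67** (1988), 103–120.

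[Pi] R. Pink, *$\ell$-adic algebraic monodromy groups, cocharacters, and the Mumford–Tate conjecture*, J. Reine Angew. Math. **495** (1998), 187–237.

[RS] D. Rössler and T. Szamuely, *Cohomology and torsion cycles over the maximal cyclotomic extension*, J. Reine Angew. Math. **752** (2019), 211–227.

[RZ] M. Rapoport and T. Zink, *Period spaces for $p$-divisible groups*, Ann. of Math. Studies **141**, Princeton University Press, 1996.

[Ta1] J. Tate, *Endomorphisms of abelian varieties over finite fields*, Invent. Math. **2** (1966), 134–144.

[Ta2] J. Tate, *$p$-divisible groups*, Proc. Conf. Local Fields (Driebergen, 1966), 158–183, Springer, 1967.

[Ta3] J. Tate, *Classes d'isogénie des variétés abéliennes sur un corps fini (d'après T. Honda)*, Séminaire Bourbaki, Exp. 352, Lecture Notes in Math. **179**, 95–110, Springer, 1971.

[Va] A. Vasiu, *CM lifts for isogeny classes of Shimura $F$-crystals over finite fields*, arXiv preprint, 2003; version of June 19, 2012.

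[vG] B. van Geemen, *Half twists of Hodge structures of CM-type*, J. Math. Soc. Japan **53** (2001), 813–833.

[Za1] Yu. G. Zarhin, *Weights of simple Lie algebras in the cohomology of algebraic varieties*, Math. USSR-Izv. **24** (1985), 245–281.

[Za2] Yu. G. Zarhin, *Abelian varieties over fields of finite characteristic*, Cent. Eur. J. Math. **12** (2014), 659–674.
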